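\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}

\title{On the minimum number of ordinary planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimum number of ordinary planes of a large finite point set in $\R^3$.
Following Motzkin, a plane spanned by $S\subset\R^3$ is called \emph{ordinary} if all but one of the points of $S$ on it are collinear.
Motzkin showed that every non-coplanar set has an ordinary plane, and in 1980 Hansen showed that there are at least $2|S|/5$.
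We prove that for large sets the minimum is exactly $|S|$, and that only subsets of two skew lines attain it.
This follows from our main result:
If $S$ lies neither in a plane nor in two lines, and $k$ is its largest number of collinear points, then $S$ determines $\Omega(|S|(|S|-k))$ ordinary planes.
Constructions show that this is the right order of magnitude for every $k$.
\end{abstract}

\section{Introduction}

By the Sylvester-Gallai theorem, a finite non-collinear set $S\subset\R^2$ has an \emph{ordinary line}, a line containing exactly two of its points.
Kelly and Moser \cite{KM} showed that there are at least $3|S|/7$ such lines.
Dirac and Motzkin conjectured that the bound $|S|/2$ holds for large sets, and this was proved by Green and Tao \cite{GT}.

The corresponding problem in $\R^3$ goes back to the 1951 paper of Motzkin \cite{Mo}.
He observed that a non-coplanar set need not span a plane with exactly three points, as one sees by placing three or more points on each of two skew lines.
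He therefore considered \emph{ordinary planes}: planes spanned by $S$ in which all points of $S$ but one are collinear.
Motzkin proved that every finite non-coplanar set has an ordinary plane, and Hansen \cite{H65} proved the analogous statement in every dimension.
Bonnice and Kelly \cite{BK} showed that there are at least $3|S|/11$ ordinary planes, and Hansen \cite{H80} improved this to $2|S|/5$.
To our knowledge, this has remained the best bound for arbitrary sets.
See \cite{BM} for a survey.

Much more is known when no three points are collinear, in which case the ordinary planes are just the three-point planes.
For such sets Purdy and Smith \cite{PS} proved a quadratic lower bound, and Ball \cite{Ba} and Lin and Swanepoel \cite{LS1} described the sets with few ordinary planes.
Without that assumption, quadratic bounds are known for ordinary \emph{lines} in space (De Zeeuw \cite{Z}, Kroeker and Lund \cite{KL}), but an ordinary line need not lie in any ordinary plane.

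Our main result determines the order of magnitude for arbitrary sets.

\begin{theorem}\label{thm:main}
Let $S\subset\R^3$ be a finite set that is contained neither in a plane nor in two lines, and let $k$ be the largest number of collinear points of $S$.
Then $S$ determines $\Omega(|S|(|S|-k))$ ordinary planes.
\end{theorem}

The implied constant is absolute.
In particular, there are quadratically many ordinary planes as soon as a fixed proportion of the points lies off every line.
Two lines have to be excluded, since a non-coplanar set $S$ on two lines spans exactly $|S|$ planes.
All of these planes are ordinary, and it turns out that no large set does better.
This settles the three-dimensional version of the Dirac-Motzkin problem.

\begin{theorem}\label{thm:exact}
Every sufficiently large non-coplanar finite set $S\subset\R^3$ determines at least $|S|$ ordinary planes.
Equality holds if and only if $S$ is contained in two skew lines.
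In all other cases $S$ determines at least $2|S|-O(1)$ ordinary planes.
\end{theorem}

The constructions in Section \ref{sec:construction} show that Theorem \ref{thm:main} is tight, and that Theorem \ref{thm:exact} fails for small sets.

\begin{theorem}\label{thm:construction}
For all $n$ and $k$ with $2\le k\le n-3$, there is a set of $n$ points as in Theorem \ref{thm:main} that determines $O(n(n-k))$ ordinary planes.\\
There is a non-coplanar set of nine points that determines only six ordinary planes.
\end{theorem}

What we actually prove is that the number of ordinary planes is at least a constant times the number of spanned lines, and that an ordinary plane has a bounded number of points on average.
Under the same hypothesis, the corresponding statements for \emph{all} spanned planes are theorems of Purdy \cite{P} and of Campbell, Geelen and Kroeker \cite{CGK}.

We start from the method by which Boys, Valculescu and De Zeeuw \cite{BVZ} counted ordinary conics.
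They project onto a plane from a flat spanned by points of the set, pull back the ordinary lines of the image, and sum over all centres of projection.
The obstacle is that the projection need not be injective.
In their setting injectivity fails above at most three points, which can be avoided using the Green-Tao theorem.
When we project from a point of $S$, it may fail above a positive proportion of the image, and we cannot hope to avoid those points.

Instead, we keep track of what the failure costs.
We add up Melchior's identity over all projections, as Purdy and Smith \cite{PS} did with Melchior's inequality for sets without collinear triples.
Apart from the ordinary planes, exactly one kind of plane enters the sum with the wrong sign: the \emph{bowtie}, which consists of two three-point lines with a common point.
There can be far more bowties than ordinary planes.
The central step (Section \ref{sec:bowties}) is a discharging argument, which shows that each bowtie is paid for by other terms of the sum, unless it lies next to an ordinary plane.
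It follows that, away from a set of planes controlled by the ordinary ones, only a few local patterns occur in the dual arrangement.
This use of Euler's formula is modelled on \cite{GT} and \cite{Ba}, although we do not need their structure theorems.
In Section \ref{sec:number} we use the nearest vertex argument of Kelly and Moser to show that a positive proportion of the lines must leave these patterns somewhere.

In Section \ref{sec:higher} we combine Theorem \ref{thm:main} with the hyperprojections of \cite{BVZ}, and obtain bounds for hyperplanes and spheres under weaker general position assumptions than before.
For arbitrary sets spanning $\R^d$ with $d\ge4$ we do not settle the problem.
We conjecture that there the minimum number of ordinary hyperplanes is $(1/2+o(1))|S|$; see Remark \ref{rem:higher}.

\section{Ordinary lines}\label{sec:lines}

This section contains the planar facts that we need.
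The first two are stated in dual form.
An \emph{arrangement} is a finite set of lines in $\RP^2$, not all through one point.
It divides $\RP^2$ into vertices, edges and faces.
Every line contains at least two vertices, every face is a convex polygon, and every edge is a side of two distinct faces.
We write $d(v)$ for the \emph{degree} of a vertex $v$, which is the number of lines through it, and $|F|$ for the number of sides of a face $F$.
Vertices of degree two are dual to ordinary lines.

\begin{lemma}[Melchior \cite{Me}]\label{lem:melchior}
In every arrangement we have
\[\sum_v (d(v)-3)+\sum_F(|F|-3)=-3.\]
\end{lemma}
\begin{proof}
If there are $e$ edges, then $\sum_v d(v)=e$ and $\sum_F|F|=2e$.
The identity now follows because $\RP^2$ has Euler characteristic $1$.
\end{proof}

The next lemma is a form of the argument of Kelly and Moser \cite{KM}.

\begin{lemma}\label{lem:nearest}
For every line $\ell$ of an arrangement there is a vertex $v\notin\ell$ for which one of the following holds.
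\begin{enumerate}
\item[$(a)$] We have $d(v)=2$, and $v$ is a vertex of a triangular face with a side on $\ell$.
\item[$(b)$] We have $d(v)\ge3$, and each of $d(v)-2$ consecutive lines through $v$ contains an edge $vu$ such that $u\in\ell$, $d(u)=2$, and both faces containing $vu$ are triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a line at infinity that contains no vertex, and let $v$ be a vertex off $\ell$ at minimum distance from $\ell$.
The lines through $v$ meet $\ell$ in points $u_1,\ldots,u_d$, in this order, where $d=d(v)$.
A line of the arrangement that avoids $v$ and meets the interior of the triangle $vu_1u_d$ would cross one of the open segments $vu_1$, $vu_d$.
The crossing point would be a vertex nearer to $\ell$, so there is no such line.
Hence the triangles $vu_iu_{i+1}$ are faces, and $d(u_i)=2$ for $1<i<d$.
\end{proof}

Finally we need \cite[Theorem 1.2]{Be}.
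It is stated there for the plane, and it carries over to $\R^3$ by a generic projection.

\begin{theorem}[Beck]\label{thm:beck}
A set of $n$ points in $\R^3$, with at most $k$ on a line, spans $\Omega(n(n-k))$ lines.
\end{theorem}

\section{Planes and projections}\label{sec:planes}

Throughout Sections \ref{sec:planes}--\ref{sec:number}, $S$ is a finite non-coplanar subset of $\RP^3$, and $N$ is its number of ordinary planes.
Unless we say otherwise, lines and planes are spanned by $S$, and their \emph{points} are the points of $S$ on them.
We write $|\ell|$ and $|V|$ for the number of points of a line $\ell$ or a plane $V$, and we call $\ell$ a \emph{$j$-line} if $|\ell|=j$.

For a point $p$ of a plane $V$, the \emph{degree} $d_p(V)$ is the number of lines through $p$ in $V$.
Let $t(V)$ be the number of $3$-lines in $V$, and set
\[I(V)=\sum_{p\in V}d_p(V)=\sum_{\ell\subset V}|\ell|,\qquad \delta(V)=\sum_{p\in V}(d_p(V)-3)=I(V)-3|V|.\]

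We define a graph, possibly with multiple edges, whose vertices are the planes.
The pencil of all planes of $\RP^3$ through a line $\ell$ is a circle.
The spanned planes, of which there are at least two, cut this circle into arcs, and these arcs are the \emph{edges on $\ell$}.
Two planes are \emph{neighbours} if they are the endpoints of an edge.
At a plane $V$ there are two edges on each line of $V$, and hence at most $I(V)$ edges in all.

For $p\in S$, project $S\backslash\{p\}$ from $p$ onto a plane, and let $\A_p$ be the arrangement dual to the image.
The lines of $\A_p$ correspond to the lines through $p$, and we identify the two.
The vertices of $\A_p$ are the planes $V$ through $p$, and the degree of $V$ in $\A_p$ is $d_p(V)$.
The edges of $\A_p$ are the edges on lines through $p$.
By a \emph{face} we mean a face of any of the arrangements $\A_p$.
An edge on $\ell$ is thus contained in $2|\ell|$ faces, two for each point of $\ell$.
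Summing Lemma \ref{lem:melchior} over all $p\in S$ gives
\begin{equation}\label{eq:sum}
\sum_V\delta(V)+\sum_F(|F|-3)=-3|S|.
\end{equation}

An ordinary plane $V$ has $I(V)=3|V|-3$, so $\delta(V)=-3$.
We divide the other planes into two classes.
Recall that four coplanar points, no three collinear, span six lines, and that these meet in three further points, the \emph{diagonal points}.
We call a plane \emph{tame} if its points are four such points together with some of their diagonal points.
There are four types.
\begin{center}
\begin{tabular}{l|c|c|c|c}
type & diagonal points & $|V|$ & $t(V)$ & $\delta(V)$\\ \hline
quadrangle & 0 & 4 & 0 & $0$\\
bowtie & 1 & 5 & 2 & $-1$\\
complete quadrilateral & 2 & 6 & 4 & $0$\\
non-Fano plane & 3 & 7 & 6 & $3$
\end{tabular}
\end{center}
A tame plane has only $2$-lines and $3$-lines, and satisfies $I(V)\le24$.
All its points have degree three, with two exceptions.
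\begin{itemize}
\item The diagonal point of a bowtie, which we call its \emph{centre}, has degree two, and both lines through it are $3$-lines.
Every other point of a bowtie lies on one $3$-line and two $2$-lines.
\item The diagonal points of a non-Fano plane have degree four, and each $3$-line contains exactly one of them.
In the cyclic order around a diagonal point, $3$-lines and $2$-lines alternate.
\end{itemize}
The last fact can be read off from the square $(\pm1,\pm1)$, whose diagonal points are the origin and the two points at infinity on the axes.

A plane that is neither ordinary nor tame is \emph{wild}.
A wild plane is \emph{rich} if it contains a line with at least $16$ points.
For a wild plane $W$ we define
\[s(W)=\begin{cases}\delta(W)-\frac32t(W)&\text{if $W$ is rich,}\\[2pt] \delta(W)-\frac12t(W)&\text{otherwise.}\end{cases}\]
This is what will remain of $\delta(W)$ after $W$ has paid for nearby bowties.

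\begin{lemma}\label{lem:wild}
Every wild plane $W$ satisfies $s(W)\ge I(W)/4000$.
\end{lemma}
\begin{proof}
We drop $W$ from the notation.
Let $m=|W|$, and let $L$ be a line of $W$ with the largest number $k$ of points.
At least two points of $W$ are off $L$, and each of these has degree at least $k$.
If some point has degree two, then $W$ consists of two lines through that point, each with at least three points, and all other points have degree at least three.
We also have $t\le I/3$, which gives
\begin{equation}\label{eq:degfour}
s\ge I/4-I/6=I/12\qquad\text{if $k\le15$ and all degrees are at least four.}
\end{equation}

Suppose first that $k\ge16$, and set $\Sigma=\sum_{p\notin L}d_p\ge32$.
Then $\delta\ge-1+\frac{13}{16}\Sigma$.
Every $3$-line has at least two points off $L$, so $t\le\Sigma/2$.
Therefore $s\ge\Sigma/16-1\ge\Sigma/32$.
Every line other than $L$ has at least half of its points off $L$, so $I\le k+2\Sigma\le3\Sigma$, and $s\ge I/96$.

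Now let $k\le15$.
If $m\ge44$, then all degrees are at least $43/14>3$, and \eqref{eq:degfour} applies.
If $m\le43$, then $I\le43\cdot42<2000$.
As $s$ is a multiple of $1/2$, it remains to prove that $s>0$.

Assume that $4\le k\le15$.
If some point has degree two, then $W$ consists of $L$ and a line with $k'\ge3$ points.
In that case $\delta=-1+(k-1)(k'-3)+(k'-1)(k-3)\ge1$ and $t\le1$, so $s>0$.
Otherwise, let $t_p\le d_p$ be the number of $3$-lines through $p$.
Then
\[s\ge\sum_{p\in L}(d_p-3)+\sum_{p\notin L}\left(d_p-3-\frac{t_p}4\right),\]
and all terms are nonnegative.
If they all vanish, then every $p\in L$ has $d_p=3$, and every $p\notin L$ has $d_p=t_p=4$.
It follows that $k=4$, that every line other than $L$ has one point on $L$ and two points off $L$, and that there are five points off $L$.
But the lines through a point of $L$ then cover only four points off $L$, a contradiction.

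Assume finally that $k\le3$.
If $m\ge8$, then \eqref{eq:degfour} applies.
Counting pairs of points gives $I=m(m-1)-3t$, so $s=m(m-4)-\frac72t$.
A plane with $m=4$ is ordinary or tame.
For $m=5,6,7$ we have $t\le2,4,6$ respectively, where $(m,t)=(7,7)$ is excluded by the Sylvester-Gallai theorem.
If $t$ is below this bound, then $s>0$, so it suffices to check that the three extreme cases are tame.
The case $(m,t)=(5,2)$ is a bowtie.
If $(m,t)=(6,4)$, then every point is on two $3$-lines and one $2$-line, and the two points of any $2$-line are diagonal points of the other four.
If $(m,t)=(7,6)$, then there are three $2$-lines, and every point is on an even number of them, so they form a triangle.
Each of the six $3$-lines contains exactly one vertex of this triangle, so these vertices are the diagonal points of the other four points.
\end{proof}

Thus the bowtie is the only non-ordinary plane with $\delta<0$.
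This already settles the case without bowties, which extends \cite[Corollary 3.6]{PS} and shows where the difficulty lies.

\begin{theorem}\label{thm:nobowties}
If no plane of $S$ is a bowtie, then $S$ determines at least $|S|$ ordinary planes.
\end{theorem}
\begin{proof}
The left-hand side of \eqref{eq:sum} is at least $-3N$.
\end{proof}

To handle bowties we will need to recognize triangular faces.
Fix a plane $V$, and choose coordinates in which $V$ is the plane at infinity.
The points of $V$ are then directions, and $X=S\backslash V$ is a nonempty subset of $\R^3$.
For a linear functional $\xi$ on $\R^3$, let $X(\xi)$ be the set of points of $X$ at which $\xi$ attains its maximum on $X$.

If a nonzero $\xi$ vanishes on the directions of a line $\ell\subset V$, then the pencil of planes through $\ell$ consists of $V$ and the level sets of $\xi$.
The level sets $\xi=\tau$ with $\tau>\max_X\xi$ form an edge at $V$, which we denote by $E(\xi)$.
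Its other endpoint $V(\xi)$ is the plane whose points are those of $\ell$ and those of $X(\xi)$.
The second edge at $V$ on $\ell$ is $E(-\xi)$.
For a point $p$ of $V$, the edges of $\A_p$ at $V$ are the edges $E(\xi)$ with $\xi(p)=0$.
Their cyclic order is that of the corresponding vectors $\xi$ in the two-dimensional space of functionals vanishing on $p$.

\begin{lemma}\label{lem:triangle}
Let $E(\xi)$ and $E(\eta)$ be consecutive edges of $\A_p$ at $V$.
The face between them is a triangle if and only if $X(\xi)\cap X(\eta)\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $K$ be the cone generated by $\xi$ and $\eta$, and set $h(\zeta)=\max_X\zeta$.
Use $(\zeta,\tau)$ as homogeneous coordinates for the plane $\zeta=\tau$.
The closed face is then given by $\zeta\in K$ and $\tau\ge h(\zeta)$.
It has two sides at $V$, and one more side for each linear piece of $h$ on $K$.
Finally, $h$ is linear on $K$ if and only if a single point of $X$ maximizes both $\xi$ and $\eta$.
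\end{proof}

\section{Bowties}\label{sec:bowties}

For an edge $E$, let $f(E)$ be the number of faces containing $E$ that are not triangles.
The next lemma finds an ordinary plane next to a bowtie when $f(E)$ is small.

Let $V$ be a bowtie, and let $E$ be an edge at $V$ on one of its two $3$-lines.
A \emph{witness} for $(V,E)$ is a pair $(P,W)$ of distinct neighbours of $V$ with the following two properties:
$W$ is joined to $V$ by an edge on the other $3$-line of $V$, and all points of $P$ but one lie on the line $P\cap W$.
In particular, $P$ is ordinary.

\begin{lemma}\label{lem:witness}
Let $V$ be a bowtie with centre $c$, and let $E$ be an edge on a $3$-line that joins $V$ to a plane $V'$.
Assume that $V'$ is not wild and that $d_c(V')\le3$.
If $f(E)=0$, or if $V'$ is a bowtie and $f(E)\le1$, then $(V,E)$ has a witness.
\end{lemma}
\begin{proof}
Put $V$ at infinity, and choose coordinates $x,y,z$ in which its points are the directions
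\[c=(0,0,1),\quad a_0=(1,0,0),\quad a_1=(1,0,1),\quad b_0=(0,1,0),\quad b_1=(0,1,1),\]
with $E$ on the line $\{c,a_0,a_1\}$.
This line corresponds to the functional $y$, the line $\{c,b_0,b_1\}$ to $x$, and the line $\{a_i,b_j\}$ to $z-ix-jy$.
After negating all coordinates if necessary, we have $E=E(y)$.
The six faces containing $E$ lie between $E(y)$ and $E(\xi)$, where
\[\xi\in\{x,-x\}\text{ in }\A_c,\qquad \xi\in\{z,\,y-z\}\text{ in }\A_{a_0},\qquad \xi\in\{z-x,\,x+y-z\}\text{ in }\A_{a_1}.\]
We denote these faces by $F(\xi)$.

The points of $V'$ are $c,a_0,a_1$ and the points of $Y=X(y)$.
We think of $c$ as the vertical direction.
Since $d_c(V')\le3$, the set $Y$ lies on one or two vertical lines.
Let $q_1$ be the highest point of $Y$ with minimal $x$-coordinate, and $q_2$ the highest point with maximal $x$-coordinate.

We claim that either $q_1=q_2$, or $q_2-q_1$ has direction $a_0$ or $a_1$.
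If $V'$ is ordinary, then $|Y|=1$.
If $V'$ is a bowtie or a complete quadrilateral, then any two points of $Y$ are collinear with one of $c,a_0,a_1$, and two distinct points $q_1,q_2$ are not collinear with $c$.
If $V'$ is a non-Fano plane, then $c$ and one of the points $a_i$ have degree three in $V'$.
The four points of $Y$ then form a parallelogram with sides in the directions $c$ and $a_i$, and $q_1q_2$ is its upper side.
This proves the claim.

If $q_1=q_2$ or the direction is $a_1$, set $(q,\xi,\eta)=(q_2,\,x,\,z-x)$.
If the direction is $a_0$, set $(q,\xi,\eta)=(q_1,\,-x,\,z)$.
In both cases $q$ maximizes $\xi$ as well as $\eta$ on $Y$.

Suppose that $F(\xi)$ and $F(\eta)$ are triangles.
By Lemma \ref{lem:triangle}, both $X(\xi)$ and $X(\eta)$ meet $Y$, so $q$ maximizes $\xi$ and $\eta$ on all of $X$.
Consequently
\[X(\xi+\eta)=X(\xi)\cap X(\eta)\subset X(\xi).\]
Now $\xi+\eta=z-ix$ for some $i\in\{0,1\}$.
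Hence $P=V(\xi+\eta)$ is a neighbour of $V$, and its points are $a_i$, $b_0$ and those of $X(\xi+\eta)$.
The plane $W=V(\xi)$ is joined to $V$ by an edge on $\{c,b_0,b_1\}$, and it contains every point of $P$ except $a_i$.
Thus $(P,W)$ is a witness.
This proves the lemma when $f(E)=0$.

Now let $V'$ be a bowtie, so that $Y$ consists of two points.
The change of coordinates $(x,y,z)\mapsto(-x,y,y-z)$ preserves $y$, fixes the directions $c,a_0,a_1$, and interchanges $b_0$ and $b_1$.
So we can repeat the argument in the new coordinates.
The direction between the two points of $Y$ is unchanged, so we are in the same case as before.
In the first case, the pair of faces $F(x),F(z-x)$ is replaced by $F(-x),F(x+y-z)$.
In the second case, the pair $F(-x),F(z)$ is replaced by $F(x),F(y-z)$.
Either way we get two disjoint pairs of faces, and if $f(E)\le1$, then one of these pairs consists of triangles.
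\end{proof}

We now distribute the terms of \eqref{eq:sum} over the edges.
If $E$ lies on a $3$-line, let $\beta(E)$ be the number of its endpoints that are bowties, and $g(E)$ the number of its endpoints that are non-Fano or wild.
For all other edges set $\beta(E)=g(E)=0$.
Define
\[\mu(E)=f(E)+g(E)-\beta(E),\qquad \mu^{\pm}(E)=\max\{\pm\mu(E),0\}.\]

\begin{lemma}\label{lem:discharge}
We have
\[\sum_E\mu^+(E)+4\sum_{W\text{ wild}}s(W)\le140N.\]
\end{lemma}
\begin{proof}
Let $B$ and $G$ be the numbers of bowties and non-Fano planes.
A plane $V$ is an endpoint of $2t(V)$ edges on $3$-lines, and a face with $|F|\ge4$ satisfies $|F|\le4(|F|-3)$.
Therefore
\[\sum_E\beta(E)=4B,\qquad \sum_Eg(E)=12G+2\sum_{W\text{ wild}}t(W),\qquad \sum_Ef(E)\le4\sum_F(|F|-3).\]
Multiplying \eqref{eq:sum} by four gives
\[-12N-4B+12G+4\sum_{W\text{ wild}}\delta(W)+4\sum_F(|F|-3)=-12|S|,\]
and hence
\begin{equation}\label{eq:mu}
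\sum_E\mu(E)+\sum_{W\text{ wild}}\big(4\delta(W)-2t(W)\big)\le12N.
\end{equation}

We claim that $\mu^-(E)$ is at most the number of bowtie endpoints $V$ of $E$ for which $(V,E)$ has a witness.
Suppose that $\mu(E)<0$.
If $\beta(E)=1$, then $f(E)=g(E)=0$.
The other endpoint is then neither wild nor non-Fano, so it is a four-point ordinary plane or a complete quadrilateral, and Lemma \ref{lem:witness} gives a witness.
If $\beta(E)=2$, then $f(E)\le1$, and Lemma \ref{lem:witness} gives a witness at both endpoints.
This proves the claim.

Choose a witness $(P,W)$ for each pair $(V,E)$ that has one.
An ordinary plane $P$ with $|P|\le16$ contains at most $16$ lines, so it has at most $32$ neighbours $V$.
For each bowtie $V$ there are four choices of $E$.
Hence at most $128N$ pairs have a chosen witness with $|P|\le16$.

If $|P|\ge17$, then $W$ contains both a $3$-line and a line with at least $16$ points, so $W$ is a rich wild plane.
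Given $W$, there are $2t(W)$ choices for the edge that joins it to $V$.
This edge determines $V$ and the $3$-line carrying $E$, which leaves two choices for $E$.
Altogether,
\[\sum_E\mu^-(E)\le128N+4\sum_{W\text{ rich}}t(W).\]
Substituting this in \eqref{eq:mu} proves the lemma.
\end{proof}

\begin{remark}
The following example explains why non-Fano planes are counted as tame.
Consider the periodic arrangement of all planes of $\R^3$ on which one of $x$, $y$, $z$, $x\pm y\pm z$ equals an even integer.
At each of its vertices, the normals of the planes through that vertex form a bowtie or a non-Fano configuration.
So this pattern contains no ordinary planes, and the two types cancel each other exactly.
\end{remark}

\section{The number of ordinary planes}\label{sec:number}

In this section we prove Theorems \ref{thm:main} and \ref{thm:exact}.
By Lemmas \ref{lem:wild} and \ref{lem:discharge}, we have
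\begin{equation}\label{eq:budget}
\sum_E\mu^+(E)=O(N),\qquad \sum_{W\text{ wild}}I(W)=O(N).
\end{equation}
We first show that the ordinary planes are small on average.
This is the only step that needs the hypothesis on two lines.

\begin{lemma}\label{lem:average}
If $S$ is not contained in two lines, then $\sum_{U\text{ ordinary}}|U|=O(N)$.
\end{lemma}
\begin{proof}
We only need to consider ordinary planes $U$ with $|U|\ge5$.
Such a plane consists of a line $L$ with $|L|\ge4$ and one more point $r$.
Choose an edge $E_U$ at $U$ on $L$.
Its other endpoint $U'$ contains $L$, so it is wild or ordinary.

A wild plane $W$ plays the role of $U'$ at most twice for each of its lines $L$, and $|U|\le2|L|$.
So the planes $U$ with $U'$ wild contribute at most $4\sum_{W\text{ wild}} I(W)=O(N)$.

Suppose that $U'$ is ordinary, so that it consists of $L$ and a point $r'$.
Put $U$ at infinity and write $E_U=E(\xi)$, so that $X(\xi)=\{r'\}$.
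For a point $p$ of $L$, the edges of $\A_p$ at $U$ are $E(\pm\xi)$ and $E(\pm\eta)$, where $\eta$ corresponds to the line $pr$.
If both faces of $\A_p$ containing $E_U$ are triangles, then by Lemma \ref{lem:triangle} the point $r'$ maximizes both $\eta$ and $-\eta$ on $X$.
This means that $X$ lies in the plane $prr'$.
If this happened for two points $p$, then $X$ would lie on the line $rr'$, and $S$ would be contained in two lines.
Hence $f(E_U)\ge|L|-1$.
Since $\beta(E_U)=0$, we get $\mu(E_U)\ge|L|-1\ge|U|/2$.
An edge is chosen by at most two planes, so these planes $U$ contribute at most $4\sum_E\mu^+(E)=O(N)$.
\end{proof}

Let $\M_0$ consist of the ordinary planes, the wild planes, and the endpoints of the edges with $\mu(E)>0$.
For $i=0,1$, let $\M_{i+1}$ consist of the planes in $\M_i$ and all their neighbours.

\begin{lemma}\label{lem:marked}
If $S$ is not contained in two lines, then $\sum_{V\in\M_2}I(V)=O(N)$.
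\end{lemma}
\begin{proof}
An ordinary plane has $I(V)\le3|V|$, and a tame plane has $I(V)\le24$.
So \eqref{eq:budget} and Lemma \ref{lem:average} give the bound for $\M_0$.
A plane $V$ has at most $I(V)$ neighbours, and all planes outside $\M_0$ are tame.
Hence passing from $\M_i$ to $\M_{i+1}$ multiplies the sum by at most $25$.
\end{proof}

Outside $\M_1$ the local structure is very restricted.

\begin{lemma}\label{lem:local}
Let $V\notin\M_1$, and let $E$ be an edge from $V$ to $V'$.
\begin{enumerate}
\item[$(a)$] Both $V$ and $V'$ are tame, and $f(E)+g(E)\le\beta(E)$.
\item[$(b)$] If $V$ is a bowtie with centre $c$, then every non-triangular face at $V$ belongs to $\A_c$.
\item[$(c)$] If $V$ is a bowtie with centre $c$, and $E$ lies on a $3$-line, then at least $4-d_c(V')$ of the two faces of $\A_c$ containing $E$ are not triangles.
\item[$(d)$] If $V$ is a non-Fano plane, and $E$ lies on a $3$-line, then $V'$ is a bowtie and $f(E)=0$.
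\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ holds because neither $V$ nor $V'$ is in $\M_0$.

For $(b)$, let $p\ne c$ be a point of $V$.
Only one line through $p$ in $V$ is a $3$-line, so every face of $\A_p$ at $V$ has a side at $V$ that lies on a $2$-line.
By $(a)$, this side has $f=0$.

For $(c)$, note that $V$ has no ordinary neighbour, so $(V,E)$ has no witness.
If $d_c(V')=3$, then Lemma \ref{lem:witness} gives $f(E)\ge1$.
If $d_c(V')=2$, then $V'$ is a bowtie, and Lemma \ref{lem:witness} gives $f(E)\ge2$.
By $(b)$, the faces counted by $f(E)$ belong to $\A_c$.

In $(d)$ we have $g(E)\ge1$ and $\beta(E)\le1$, so $(a)$ forces $\beta(E)=1$ and $f(E)=0$.
\end{proof}

We call a line \emph{clean} if it lies in no plane of $\M_2$.
Then Lemma \ref{lem:local} applies to every plane through that line, and also to every neighbour of such a plane.

\begin{lemma}\label{lem:clean}
Let $\ell$ be a clean line, and let $p$ be a point of $\ell$.
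In the arrangement $\A_p$, every vertex $U$ on $\ell$ has degree three or four, and two of the other lines through $U$ contain a vertex of degree two.
\end{lemma}
\begin{proof}
We work in $\A_p$, and all degrees are taken in $\A_p$.
A tame vertex of degree two is a bowtie with centre $p$, and all edges of $\A_p$ at such a vertex lie on $3$-lines.
A tame vertex of degree four is a non-Fano plane with $p$ as a diagonal point.
Let us call a face a \emph{tooth} if it is a triangle with one side on $\ell$, and the opposite vertex, its \emph{tip}, has degree two.

We first show that there is a tooth.
Otherwise, case $(b)$ of Lemma \ref{lem:nearest} holds for some vertex $V$.
Let $VU$ be one of the edges given there.
Then $U$ is a bowtie with centre $p$, so $VU$ lies on a $3$-line, and Lemma \ref{lem:local}$(c)$, applied to $U$, shows that $V$ has degree at least four.
Being tame, $V$ is a non-Fano plane and has degree exactly four.
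So there are two such edges, and they lie on consecutive lines through $V$.
This contradicts the fact that $3$-lines and $2$-lines alternate around a diagonal point.

Now take a tooth with tip $V$, and let $U$ be one of its vertices on $\ell$.
Let $T$ be the next face along $\ell$, that is, the other face at $U$ that has a side on $\ell$ and lies on the same side of $\ell$ near $U$.
We show that $U$ has degree three or four, and that $T$ is again a tooth.
The edge $VU$ lies on a $3$-line and is a side of a triangle.
By Lemma \ref{lem:local}$(c)$, applied to $V$, the vertex $U$ does not have degree two.

\bigskip

\noindent{\bf Case 1:} $U$ has degree three.\\
By Lemma \ref{lem:local}$(c)$, the second face $F$ of $\A_p$ containing $VU$ is not a triangle.
Let $E'=UV'$ be the other side of $F$ at $U$.
It lies on the third line through $U$, and it separates $F$ from $T$.
Since $f(E')\ge1$, Lemma \ref{lem:local}$(a)$ shows that $U$ or $V'$ is a bowtie.
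Both are vertices of $F$, so by Lemma \ref{lem:local}$(b)$ either of them can be a bowtie only if its centre is $p$.
Hence $U$ is not a bowtie, and $V'$ is a bowtie of degree two.
Thus $\beta(E')=1$, which gives $f(E')\le1$.
So $T$ is a triangle, and it is a tooth with tip $V'$.

\bigskip

\noindent{\bf Case 2:} $U$ has degree four.\\
Let $\ell,\ell_1,\ell_2,\ell_3$ be the lines through $U$ in cyclic order, with $VU$ on $\ell_1$.
Since $\ell_1$ is a $3$-line, so is $\ell_3$.
Let $E'=UV'$ be the side of $T$ on $\ell_3$.
By Lemma \ref{lem:local}$(d)$, the plane $V'$ is a bowtie and $f(E')=0$.
By Lemma \ref{lem:local}$(c)$, applied to $V'$, the centre of $V'$ has degree four in the plane $U$.
The only such point on $\ell_3$ is $p$.
So $V'$ has degree two, and $T$ is a tooth with tip $V'$.

\bigskip

Continuing along $\ell$ in the same direction, we reach every vertex $U$ of $\ell$.
Each time, the tips $V$ and $V'$ lie on two distinct lines through $U$, both different from $\ell$.
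\end{proof}

We can now compare the number of ordinary planes with the number of lines.

\begin{theorem}\label{thm:lines}
If $S$ is contained neither in a plane nor in two lines, then $\sum_\ell|\ell|=O(N)$, where the sum runs over all lines spanned by $S$.
\end{theorem}
\begin{proof}
Let $p\in S$, and let $n_p\ge3$ be the number of lines through $p$.
We claim that at least $\frac49n_p$ of these lines are not clean.
We may assume that some line $\ell$ through $p$ is clean.
By Lemma \ref{lem:clean}, a line of $\A_p$ that contains a vertex of degree two is not clean.
By the same lemma, every vertex on $\ell$ lies on at most three other lines, two of which are therefore not clean.
Each line of $\A_p$ other than $\ell$ passes through exactly one vertex on $\ell$.
So at least $\frac23(n_p-1)\ge\frac49n_p$ lines through $p$ are not clean, as claimed.

Summing over all centres of projection and applying Lemma \ref{lem:marked}, we obtain
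\[\frac49\sum_\ell|\ell|=\frac49\sum_{p\in S}n_p\le\sum_{\ell\text{ not clean}}|\ell|\le\sum_{V\in\M_2}I(V)=O(N).\qedhere\]
\end{proof}

The main theorem, which we repeat here, is an immediate consequence.

\begin{restated}
Let $S\subset\R^3$ be a finite set that is contained neither in a plane nor in two lines, and let $k$ be the largest number of collinear points of $S$.
Then $S$ determines $\Omega(|S|(|S|-k))$ ordinary planes.
\end{restated}
\begin{proof}
Combine Theorem \ref{thm:lines} with Theorem \ref{thm:beck}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If $S$ is contained in two lines, then these are skew, and each contains at least two points.
Every plane consists of one of the lines and one point of the other, so $N=|S|$.

Suppose that $S$ is not contained in two lines.
Let $L$ be a line with the largest number of points, and set $Z=S\backslash L$.
By Theorem \ref{thm:main}, there is an absolute constant $C$ such that $N\ge2|S|$ whenever $|Z|\ge C$.
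So assume that $|Z|<C$.

As $S$ is not coplanar, there are $z_1,z_2\in Z$ that lie in different planes through $L$.
As $Z$ is not collinear, there is a point $z_3\in Z$ off the line $z_1z_2$.
It lies in a different plane through $L$ than at least one of $z_1,z_2$.
Hence $Z$ spans two distinct lines that are skew to $L$.

Let $\ell$ be one of these two lines.
The $|L|$ planes spanned by $\ell$ and a point of $L$ meet only in $\ell$, so at most $|Z|$ of them contain a point of $Z\backslash\ell$.
The others are ordinary, and they meet $Z$ exactly in $Z\cap\ell$.
In particular, the two choices of $\ell$ give different planes, so $N\ge2(|L|-|Z|)\ge2|S|-4C$.
This exceeds $|S|$ when $S$ is large.
\end{proof}

\section{Ordinary hyperplanes and spheres}\label{sec:higher}

A hyperplane spanned by $S\subset\R^d$ is \emph{ordinary} if all its points but one lie in a $(d-2)$-flat.
Lin and Swanepoel \cite{LS2} proved that a large set spanning $\R^d$, in which any $d$ points are affinely independent, has $\Omega_d(|S|^{d-1})$ ordinary hyperplanes, and that this order is best possible.
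By using the hyperprojections of \cite{BVZ} with a three-dimensional target, we can weaken the assumption by one step.

\begin{theorem}\label{thm:hyperplanes}
Let $d\ge4$ and $0<\alpha<1$.
Let $S$ be a sufficiently large finite set that spans $\R^d$, in which any $d-1$ points are affinely independent, and which has at most $\alpha|S|$ points in any $(d-2)$-flat.
Then $S$ determines $\Omega_{\alpha,d}(|S|^{d-1})$ ordinary hyperplanes.
\end{theorem}
\begin{proof}
We work in $\RP^d$.
For a set $T\subset S$ of $d-3$ points, project $S\backslash T$ from the span of $T$ onto a complementary $3$-flat, and call the image $S_T$.
Since any $d-1$ points are independent, the projection is well defined and injective on $S\backslash T$.
The set $S_T$ is not coplanar, and it has at most $\alpha|S|$ points on a line.

Suppose that $S_T$ is contained in two lines.
Then $S$ is contained in two $(d-2)$-flats, whose intersection is the span of $T$, and each of which has at least $(1-\alpha)|S|$ points.
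Two distinct $(d-2)$-flats share at most $d-2$ points of $S$.
So for large $S$ this pair of flats is unique, and there is at most one such set $T$.

For every other $T$, Theorem \ref{thm:main} gives $\Omega_\alpha(|S|^2)$ ordinary planes for $S_T$, and by Lemma \ref{lem:average} at least half of the ordinary planes have $O(1)$ points.
By injectivity, the preimage of such a plane is an ordinary hyperplane for $S$ with $O_d(1)$ points.
Each of these hyperplanes arises from $O_d(1)$ sets $T$, and there are $\binom{|S|}{d-3}$ sets $T$ in all.
\end{proof}

In the next statement, planes count as spheres and lines count as circles.
A sphere determined by points of $S\subset\R^3$ is \emph{ordinary} if all its points but one lie on a circle.
Ordinary spheres were counted in \cite{PS,LS3} under the assumption that no four points are concyclic.

\begin{corollary}
Let $0<\alpha<1$, and let $S\subset\R^3$ be a sufficiently large finite set that is not contained in a sphere and has at most $\alpha|S|$ points on any circle.
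Then $S$ determines $\Omega_\alpha(|S|^3)$ ordinary spheres.
\end{corollary}
\begin{proof}
The map $(x,y,z)\mapsto(x,y,z,x^2+y^2+z^2)$ turns spheres into hyperplane sections and circles into $2$-flat sections of a paraboloid in $\R^4$.
No three points of this paraboloid are collinear, so we can apply Theorem \ref{thm:hyperplanes} with $d=4$.
\end{proof}

\section{Constructions with few ordinary planes}\label{sec:construction}

We describe the examples in $\RP^3$, from where a projective transformation moves them into $\R^3$.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
In a plane $\Pi$, take $k$ points on a line and $n-1-k\ge2$ further points in general position.
Add one point $r$ off $\Pi$.
The resulting set is contained neither in a plane nor in two lines, and its largest number of collinear points is $k$.
Every spanned plane other than $\Pi$ joins $r$ to one of the $O(n(n-k))$ lines spanned in $\Pi$.
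This proves the first statement.

For the second statement, take three lines from each of the two rulings of a hyperboloid of one sheet, and let $S$ be the $3\times3$ grid of their intersection points.
A spanned plane with two points in one row or column contains a full row and a full column, so it is a bowtie.
Any other spanned plane has at most one point in each row and each column, so it has exactly three points.
There are $3!=6$ such planes.
\end{proof}

There are also sets with $O(|S|^2)$ ordinary planes and no five coplanar points, namely finite subgroups of elliptic space quartics \cite{LS1}.

Our last example shows that bowties can greatly outnumber ordinary planes.
It also shows that Theorem \ref{thm:main} would be false for three-point planes.
It consists of two B\"or\"oczky configurations (see \cite{GT}) with a common line.
We do not claim that it is new: Hansen \cite{H80} already found an infinite family without three-point planes other than the skew lines.
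The classification of all sets without three-point planes remains open; see \cite{GGW}.

\begin{theorem}
For every even $m\ge4$ there is a set of $3m$ points that determines exactly $m^2$ ordinary planes, each with four points, and $m^2(m-2)/4$ bowties.
\end{theorem}
\begin{proof}
For $j\in\mathbb Z/m\mathbb Z$, set
\[a_j=\left(\cos\tfrac{2j\pi}m,\ \sin\tfrac{2j\pi}m,\ 0\right),\qquad b_j=\left(\cos\tfrac{(2j+1)\pi}m,\ \sin\tfrac{(2j+1)\pi}m,\ 1\right),\]
and let $c_j$ be the point at infinity in the direction $\left(-\sin\frac{j\pi}m,\cos\frac{j\pi}m,0\right)$.
For $i\ne j$, the line $a_ia_j$ contains $c_{i+j}$, and the line $b_ib_j$ contains $c_{i+j+1}$.
The planes $z=0$ and $z=1$ are wild.
Any other spanned plane contains a point $c_j$ or two vertices of one of the polygons, and hence it contains exactly one point $c_j$.
It is spanned by two lines through $c_j$, one meeting each polygon.

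Fix $j$.
One of the two polygons is covered by $m/2$ lines through $c_j$, each containing two of its vertices.
The other is covered by $m/2-1$ such lines and two lines containing a single vertex.
So $c_j$ lies on $m$ ordinary planes, each with four points, and on $\frac m2(\frac m2-1)$ bowties.
\end{proof}

\begin{remark}\label{rem:higher}
For $d\ge4$, the minimum number of ordinary hyperplanes is smaller than Theorem \ref{thm:exact} might suggest.
Take a planar B\"or\"oczky set $S_1$ with $|S_1|/2$ ordinary lines, and a set $S_2$ of $d-1$ or $d$ points in general position in a complementary $(d-3)$-flat.
Only $O_d(1)$ hyperplanes spanned by $S=S_1\cup S_2$ contain $S_1$.
Every other one joins $S_2$ to a line spanned by $S_1$, and it is ordinary exactly when that line is.
Thus $S$ has $|S|/2+O_d(1)$ ordinary hyperplanes.
We conjecture that this is asymptotically optimal.
\end{remark}

\end{document}
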